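\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\menge}[2]{\big\{#1\ \big|\ #2\big\}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\gra}{\operatorname{gra}}
\setlist[enumerate]{label={\rm(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Minty's theorem for several marginals:\\ where it holds and how it fails}
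\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bartz, Bauschke, Phan and Wang proved that a $c$-monotone subset of $H^N$ is maximal whenever the sum of the coordinates maps it onto the Hilbert space $H$, and they asked whether the converse holds. We show that it holds exactly when $N=2$ or $\dim H\leq 1$. In all other cases it fails even for the splitting sets of $c$-conjugate tuples, and there are maximally $c$-monotone sets which are discrete. From dimension three on, a maximally $c$-monotone set can be discrete and $c$-splitting at the same time. For linear subspaces, the converse holds exactly when $N=2$ or $\dim H\leq 2$. In the positive direction, we prove the converse, for every $N$ and $H$, for sets whose two-marginal projections are maximally monotone. We also determine when this property of the projections implies maximal $c$-monotonicity, which answers a second question of the same authors.
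\end{abstract}

\section{Introduction}

The sets studied in this paper come from multi-marginal optimal transport. Let $H$ be a real Hilbert space, let $N\geq2$, and put $I=\{1,\ldots,N\}$ and $X=H^N$. Throughout, the cost function is
\[
c(x_1,\ldots,x_N)=\sum_{1\leq i<j\leq N}\scal{x_i}{x_j}.
\]
Maximizing the integral of $c$ over all measures with $N$ prescribed marginals is the problem of Gangbo and \'Swi\c{e}ch~\cite{GS}, which also underlies Wasserstein barycenters~\cite{AC}. Under the usual assumptions, duality confines the optimal measures to sets of the following kind (see \cite{BBW,KP}).

\begin{definition}[$c$-splitting set]
A set $\Gamma\subseteq X$ is $c$-splitting if there are functions $f_i:H\to\left]-\infty,+\infty\right]$ such that $c(x)\leq\sum_{i\in I}f_i(x_i)$ on $X$, with equality on $\Gamma$. The set of all points of equality is said to be generated by $(f_1,\ldots,f_N)$. The tuple is $c$-conjugate if each $f_i$ is the smallest function for which the inequality holds when the others are kept fixed.
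\end{definition}

For $K\subseteq I$ and $x\in X$ we write
\[
S_Kx=\sum_{i\in K}x_i,\qquad S=S_I,\qquad Q_K(x)=\scal{S_Kx}{S_{I\setminus K}x},\qquad Q_i=Q_{\{i\}}.
\]
If two points $x,y\in X$ exchange their coordinates in $K$, then $c(x)+c(y)$ decreases by $Q_K(x-y)$. The usual notion of $c$-monotonicity can therefore be stated as follows (see \cite[Lemma~2.3]{BBPW}).

\begin{definition}[$c$-monotonicity]
Two points $x,y\in X$ are related if $Q_K(x-y)\geq0$ for every $K\subseteq I$. A point is related to a set if it is related to each of its elements. A set $\Gamma\subseteq X$ is $c$-monotone if any two of its points are related. It is maximally $c$-monotone if, in addition, it contains every point related to it.
\end{definition}

For $N=2$ this is classical monotonicity, and for $N=3$ only $Q_1,Q_2,Q_3$ need to be tested. Every $c$-splitting set is $c$-monotone, and in fact $c$-cyclically monotone. For $\varnothing\neq K\subsetneq I$, let $A_K$ be the operator with graph $\menge{(S_Kx,S_{I\setminus K}x)}{x\in\Gamma}$. We abbreviate $A_i=A_{\{i\}}$ and denote resolvents by $J_A=(\Id+A)^{-1}$. Our starting point is the following extension, due to Bartz, Bauschke, Phan and Wang, of one half of Minty's theorem~\cite{Minty}.

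\begin{fact}[{\cite[Lemma~2.3 and Theorem~2.5]{BBPW}}]\label{f:BBPW}
Let $\Gamma\subseteq X$ be $c$-monotone. Then $S(\Gamma)=H$ if and only if one, equivalently each, of the operators $A_K$ is maximally monotone. In this case $J_{A_1}+\cdots+J_{A_N}=\Id$, $\Gamma=\menge{(J_{A_1}s,\ldots,J_{A_N}s)}{s\in H}$, and $\Gamma$ is maximally $c$-monotone.
\end{fact}

Denote the two-marginal projections by $\Gamma_{i,j}=\menge{(x_i,x_j)}{x\in\Gamma}$, $i\neq j$. The following questions are left open in \cite[Remarks~2.6 and~5.8]{BBPW}.
\begin{quote}
\textbf{Question 1.} Does maximal $c$-monotonicity of $\Gamma$ imply $S(\Gamma)=H$?

\textbf{Question 2.} Does maximal monotonicity of all the $\Gamma_{i,j}$ imply maximal $c$-monotonicity of $\Gamma$?
\end{quote}

The closest later work is that of Lim~\cite{Lim}, who treated a third question from \cite{BBPW}, on sets generated by $c$-conjugate tuples. He proved that such a set satisfies $S(\Gamma)=H$ if $H=\RR$, or if $H=\RR^d$ and one of the functions is essentially smooth. He also found a $c$-conjugate triple on $\RR^2$ for which $S(\Gamma)$ is the complement of an open hexagon. That set, however, is not maximally $c$-monotone. For $H=\RR$ the answer to Question~1 is elementary and known to be positive (see \cite[Section~2.1]{LNS}). We are not aware of an earlier answer to either question in higher dimensions. It is known in other settings that extension theorems can break down when several quadratic inequalities are imposed at once; see \cite{RTBG} for monotone Lipschitz operators.

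We answer both questions for every $N$ and every $H$. In Section~\ref{s:converse} we show that Question~1 has a positive answer exactly when $N=2$ or $\dim H\leq1$, and that restricting it to $c$-splitting sets changes nothing. In Section~\ref{s:discrete} we show that in all other cases a maximally $c$-monotone set can be discrete. If $3\leq\dim H<\infty$, it can even be a $c$-splitting set consisting of one sequence which tends to infinity as fast as we please. In Section~\ref{s:proj} we prove both directions of Minty's theorem for sets with maximally monotone projections. We deduce that, for $N\geq3$, Question~2 has a positive answer exactly when $\dim H\leq1$, and for closed sets exactly when $\dim H\leq2$. Section~\ref{s:ex} settles Question~1 for linear subspaces.

We end this section with some preliminaries. First,
\begin{equation}\label{e:zero}
Sx=0\quad\Rightarrow\quad Q_K(x)=-\|S_Kx\|^2.
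\end{equation}
Next, $Q_i(x)=\scal{x_i}{Sx}-\|x_i\|^2$, so related points $x,y$ satisfy
\begin{equation}\label{e:lip}
\|x_i-y_i\|\leq\|Sx-Sy\|\qquad(i\in I).
\end{equation}
In particular, related points with the same sum coincide. If $\Gamma$ is $c$-monotone, then $S:\Gamma\to S(\Gamma)$ is bi-Lipschitz, and so $S(\Gamma)$ is closed whenever $\Gamma$ is. Maximally $c$-monotone sets are nonempty and closed. If $H\neq\{0\}$, they are also unbounded, because $(h,\ldots,h)$ is related to a given bounded set once $\|h\|$ is large.

\begin{fact}[{\cite[Theorems~21.1 and~21.17, Corollary~25.5]{BC}}]\label{f:classical}
Let $A,B:H\rightrightarrows H$ be monotone.
\begin{enumerate}
\item {\rm(Minty)} $A$ is maximally monotone if and only if $\ran(\Id+A)=H$.
\item\label{f:RV} {\rm(Rockafellar--Vesel\'y)} If $A$ is maximally monotone, then it is locally bounded at $p\in H$ if and only if $p$ is not a boundary point of $\dom A$.
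\item\label{f:sum} If $A$ and $B$ are maximally monotone and $\dom B=H$, then $A+B$ is maximally monotone.
\end{enumerate}
\end{fact}

\begin{fact}\label{f:full}
Let $A$ be monotone with $\dom A=H$. Then $A$ is locally bounded everywhere. Moreover, two pairs $(p,p^*)$ and $(r,r^*)$ which are monotonically related to $\gra A$ satisfy $\scal{p-r}{p^*-r^*}\geq0$.
\end{fact}

This is also standard. For the first assertion, apply Fact~\ref{f:classical}\ref{f:RV} to a maximal extension of $A$. For the second, test both pairs against one point of $\gra A$ lying over $(p+r)/2$ and add the inequalities.

\section{The converse of the Minty type criterion}\label{s:converse}

We first show that maximality survives the addition of marginals and of dimensions.

\begin{lemma}\label{l:lift}
Let $\Gamma\subseteq H^N$ be maximally $c$-monotone and let $H'$ be a real Hilbert space. Then the following sets are maximally $c$-monotone, and they are $c$-splitting if $\Gamma$ is:
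\begin{enumerate}
\item\label{l:lift-i} $\Gamma\times\{0\}\subseteq H^{N+1}$;
\item\label{l:lift-ii} $\menge{((x_1,h),(x_2,0),\ldots,(x_N,0))}{x\in\Gamma,\ h\in H'}\subseteq(H\oplus H')^N$.
\end{enumerate}
Their images under $S$ are $S(\Gamma)$ and $S(\Gamma)\times H'$, respectively.
\end{lemma}

\begin{proof}
Both sets are clearly $c$-monotone and have the stated images.

\ref{l:lift-i}: Let $y$ be related to $\Gamma\times\{0\}$. The points $(y_1+y_{N+1},y_2,\ldots,y_N)$ and $(y_1,y_2+y_{N+1},\ldots,y_N)$ are related to $\Gamma$, so they belong to $\Gamma$. They have the same sum, so they coincide. Hence $y_{N+1}=0$ and $y\in\Gamma\times\{0\}$. A splitting tuple is extended by the indicator function $\iota_{\{0\}}$, which is $0$ at the origin and $+\infty$ elsewhere.

\ref{l:lift-ii}: Let $(y,y')\in H^N\times(H')^N$ be related to the set, and put $x'=(Sy',0,\ldots,0)$. By \eqref{e:zero},
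\[
Q_K(y-x)\geq\|S_K(y'-x')\|^2\qquad(x\in\Gamma,\ K\subseteq I).
\]
Thus $y\in\Gamma$, and the choice $x=y$ gives $y'=x'$. If $(f_1,\ldots,f_N)$ splits $\Gamma$, use the functions $f_1(x_1)$ and $f_i(x_i)+\iota_{\{0\}}(x_i')$, $i\geq2$.
\end{proof}

The decisive case is therefore $N=3$, $H=\RR^2$. Put $u=(1,0)$ and $v=(1,1)$, so that $\scal uv=1$. Let $[\xi,\eta]$ denote the vector $p\in\RR^2$ with $\scal pu=\xi$ and $\scal pv=\eta$. Define
\[
k(\eta)=\int_0^\eta\log(1+\exp\tau)\,d\tau,\qquad \mu(\eta)=k(\eta+1)-k(\eta).
\]
We will use only that $0<k''<1$ and that $k'$ is strictly convex.

\begin{proposition}\label{p:strip}
The set
\[
\Gamma=\menge{\big([\xi,\eta],\ tu,\ k'(\eta+t)v\big)}{\xi,\eta\in\RR,\ t\in\{0,1\},\ (2t-1)(\xi+\mu(\eta))\geq0}
\]
is a disconnected, maximally $c$-monotone, $c$-splitting subset of $(\RR^2)^3$.
\end{proposition}

\begin{proof}
The second coordinate takes exactly two values, so $\Gamma$ is disconnected. Set
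\begin{equation}\label{e:f1}
f_1([\xi,\eta])=\max_{t\in\{0,1\}}\big(t\xi+k(\eta+t)\big),\qquad f_2=\iota_{\{0,u\}},\qquad f_3(rv)=k^*(r),
\end{equation}
where $k^*$ is the Fenchel conjugate and $f_3=+\infty$ off $\RR v$. For $t\in\{0,1\}$,
\[
c([\xi,\eta],tu,rv)=t\xi+r(\eta+t)\leq t\xi+k(\eta+t)+k^*(r)\leq f_1([\xi,\eta])+f_3(rv).
\]
Equality holds exactly when $r=k'(\eta+t)$ and $t$ attains the maximum in \eqref{e:f1}. Thus $\Gamma$ is generated by $(f_1,f_2,f_3)$.

Let $y$ be related to $\Gamma$ and write $y_1=[\xi,\eta]$. The operator $A_1$ has full domain, and its graph lies in that of the maximally monotone operator $\partial f_1$. By Fact~\ref{f:full}, $y_2+y_3\in\partial f_1(y_1)$. Hence $y_2+y_3$ is a convex combination of the vectors $tu+k'(\eta+t)v$ for which $t$ attains the maximum in \eqref{e:f1}. If it equals one of these vectors, then $Sy\in S(\Gamma)$, and $y\in\Gamma$ by \eqref{e:lip}. It remains to rule out that
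\begin{equation}\label{e:mix}
y_2+y_3=\theta u+\big((1-\theta)k'(\eta)+\theta k'(\eta+1)\big)v\qquad\text{with }0<\theta<1.
\end{equation}
Write $y_2=\gamma u+\beta v$ and $y_3=\alpha u+rv$. We test $y$ against points $x\in\Gamma$ with parameters $\xi',\eta',t'$.

For fixed $\eta'$ and $t'$, the quantity $Q_3(y-x)$ is affine in $\xi'$ with slope $-\alpha$. We may let $\xi'\to-\infty$ when $t'=0$, and $\xi'\to+\infty$ when $t'=1$. Hence $\alpha=0$.

Now take $t'=0$ and $\xi'=-\mu(\eta')$. Then
\[
0\leq Q_2(y-x)=\scal{y_2}{y_1+y_3}+\gamma\big(\mu(\eta')-k'(\eta')\big)-\beta\big(\eta'+2k'(\eta')\big).
\]
Since $0\leq\mu-k'\leq\frac12$, letting $\eta'\to\pm\infty$ gives $\beta=0$. By \eqref{e:mix}, we now have $\gamma=\theta$ and $r=(1-\theta)k'(\eta)+\theta k'(\eta+1)$. For the same points $x$,
\[
0\leq Q_3(y-x)=\big(r-k'(\eta')\big)(\eta+\theta-\eta')\qquad(\eta'\in\RR).
\]
Letting $\eta'$ approach $\eta+\theta$ from both sides yields $r=k'(\eta+\theta)$. This contradicts the strict convexity of $k'$.
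\end{proof}

\begin{theorem}[answer to Question 1]\label{t:main}
The following assertions are equivalent:
\begin{enumerate}
\item\label{t:main-i} $N=2$ or $\dim H\leq1$;
\item\label{t:main-ii} every maximally $c$-monotone set $\Gamma\subseteq X$ satisfies $S(\Gamma)=H$;
\item\label{t:main-iii} every maximally $c$-monotone $c$-splitting set $\Gamma\subseteq X$ satisfies $S(\Gamma)=H$;
\item\label{t:main-iv} every maximally $c$-monotone $c$-splitting set $\Gamma\subseteq X$ is connected.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{t:main-i} $\Rightarrow$ \ref{t:main-ii}: The case $N=2$ is Minty's theorem, and $H=\{0\}$ is trivial. We recall the argument for $H=\RR$. Taking $K=\{i\mid x_i>y_i\}$ shows that $x$ and $y$ are related if and only if they are comparable in the product order. Suppose that $s$ lies outside the closed set $S(\Gamma)$. If $S(\Gamma)$ has points on both sides of $s$, let $Sx$ and $Sx'$ be the nearest ones, where $x,x'\in\Gamma$. The point of $[x,x']$ with sum $s$ is then related to $\Gamma$. Otherwise, let $Sx$ be the nearest point; then $x+\frac{s-Sx}{N}(1,\ldots,1)$ is related to $\Gamma$. Either case contradicts maximality.

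\ref{t:main-ii} $\Rightarrow$ \ref{t:main-iii} is clear, and \ref{t:main-iii} $\Rightarrow$ \ref{t:main-iv} follows from \eqref{e:lip}.

\ref{t:main-iv} $\Rightarrow$ \ref{t:main-i}: If $N\geq3$ and $\dim H\geq2$, apply Lemma~\ref{l:lift} to the set in Proposition~\ref{p:strip}. The resulting set is still disconnected.
\end{proof}

\begin{remark}\label{r:conj}
Every maximally $c$-monotone $c$-splitting set $\Gamma$ is generated by a $c$-conjugate tuple. Indeed, $\Gamma$ has a $c$-conjugate splitting tuple (see \cite[Section~4]{BBPW}), and the set generated by that tuple is a $c$-monotone extension of $\Gamma$. By \cite[Theorem~4.3]{BBPW}, the Moreau decomposition $\sum_i\operatorname{Prox}_{f_i}=\Id$ is equivalent to $S(\Gamma)=H$, and it implies both $c$-conjugacy and maximality. Lim~\cite{Lim} showed that $c$-conjugacy does not imply the decomposition. Theorem~\ref{t:main} shows that $c$-conjugacy and maximality together do not imply it either.
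\end{remark}

\section{Discrete maximally $c$-monotone sets}\label{s:discrete}

When $N=2$, every maximally monotone set is homeomorphic to $H$. We now show that for $N\geq3$ all points of a maximal set can be isolated.

Until Theorem~\ref{t:discrete}, let $N=3$ and $H=\RR^2\oplus\RR^m$, where $m\geq0$. Let $n_1,n_2,n_3\in\RR^2$ be the unit vectors with arguments $0,2\pi/3,4\pi/3$, and let $w_i$ be $n_i$ rotated by $\pi/2$. (These are also the directions of the hexagon in \cite{Lim}.) For $s=(p,z)\in H$, set
\[
\ell_i(s)=\scal p{n_i},\qquad B_is=\big(\tfrac23\ell_i(s)n_i,\ \tfrac13z\big).
\]
Then $\ell_1+\ell_2+\ell_3=0$ and $B_1+B_2+B_3=\Id$. Let $P_i$ be the orthogonal projection onto the hyperplane $L_i=\RR n_i\oplus\RR^m$, whose normal is $w_i$. The next lemma obtains maximality from points of the set which lie far away.

\begin{lemma}\label{l:ridge}
For $i=1,2,3$, let $E_i:L_i\to L_i$ be $\frac13$-Lipschitz, and put $T_i=B_i-E_iP_i$. Set
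\[
D=\menge{s\in H}{E_1P_1s+E_2P_2s+E_3P_3s=0},\qquad\Gamma=\menge{(T_1s,T_2s,T_3s)}{s\in D}.
\]
Assume the following:
\begin{quote}
{\rm(R)} for all $i\neq j$ and $h\in L_i$, there are $s^n\in D$ with $P_is^n\to h$ and $\ell_j(s^n)\to+\infty$.
\end{quote}
Then $\Gamma$ is maximally $c$-monotone, $S(\Gamma)=D$, and
\begin{equation}\label{e:tight}
\inf_{x\in\Gamma}Q_i(y-x)\leq-\|y_i-T_iSy\|^2\qquad(y\in X,\ i\in I).
\end{equation}
If, moreover, $E_i=\nabla\phi_i$ and $\Phi=\sum_i\phi_i\circ P_i$ is nonnegative and vanishes on $D$, then $\Gamma$ is $c$-splitting.
\end{lemma}

\begin{proof}
The mapping $2T_i-\Id$ acts separately on $L_i^\perp$ and $L_i$. On the former it is $-\Id$, and on the latter its Lipschitz constant is at most $\frac13+\frac23$. Hence $T_i$ is firmly nonexpansive. Since $D$ is the fixed point set of $T_1+T_2+T_3$, it follows that $S(\Gamma)=D$ and that $\Gamma$ is $c$-monotone.

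Fix $y\in X$ and $i\in I$, and put $s=Sy$. Take $s^n$ as in (R) with $h=P_is$, and let $x^n\in\Gamma$ have sum $s^n$. Then $x_i^n\in L_i$ and $x_i^n=T_iP_is^n\to T_is$. Furthermore,
\[
Q_i(y-x^n)=\scal{y_i-x_i^n}{P_i(s-s^n)}+\scal{y_i}{w_i}\scal{s-s^n}{w_i}-\|y_i-x_i^n\|^2.
\]
The first term tends to $0$. One choice of $j$ in (R) gives $\scal{s^n}{w_i}\to+\infty$, and the other gives $\scal{s^n}{w_i}\to-\infty$. For one of them the second term is eventually nonpositive, which proves \eqref{e:tight}. If $y$ is related to $\Gamma$, then \eqref{e:tight} gives $y_i=T_is$ for every $i$. Summing over $i$, we get $s\in D$, and so $y\in\Gamma$.

For the last assertion, put $q=\frac12\|\cdot\|^2$ and $g_i(s)=\frac12\scal{B_is}s-\phi_i(P_is)$. Then $\nabla g_i=T_i$, so $g_i$ is convex, and $\sum_ig_i=q-\Phi$. Let $f_i=g_i^*-q$. For $x\in X$ and $s=Sx$, the Fenchel--Young inequality gives
\[
\sum_if_i(x_i)\geq\sum_i\big(\scal{x_i}s-g_i(s)-q(x_i)\big)=c(x)+\Phi(s)\geq c(x),
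\]
with equality throughout if $x\in\Gamma$.
\end{proof}

In the plane there is an explicit choice of the $E_i$.

\begin{proposition}\label{p:plane}
Let $m=0$, $(\lambda_1,\lambda_2,\lambda_3)=(1,\sqrt2,\sqrt3)$ and $E_i(tn_i)=\frac13\sin(t/\lambda_i)n_i$. Then {\rm(R)} holds, and every bounded subset of $D$ is finite.
\end{proposition}

\begin{proof}
The coordinates $\theta_i=\ell_i(s)/\lambda_i$ identify $\RR^2$ with the plane $\sum_i\lambda_i\theta_i=0$, and $D$ is given by $\sin\theta_1=\sin\theta_2=\sin\theta_3$. At a point of $D$ we thus have $\theta_j=\pm\theta_1+\pi k_j$ for $j=2,3$, with $k_j\in\ZZ$. Since $1\pm\sqrt2\pm\sqrt3\neq0$, the two signs and the two integers determine the point. On a bounded set these integers are bounded, which proves the finiteness.

Now let $\{i,j,l\}=\{1,2,3\}$. For all $k,k'\in\ZZ$, the set $D$ contains the point with
\[
\theta_i=-\frac{2\pi(\lambda_jk+\lambda_lk')}{\lambda_1+\lambda_2+\lambda_3},\qquad\theta_j=\theta_i+2\pi k,\qquad\theta_l=\theta_i+2\pi k'.
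\]
Since $\lambda_j/\lambda_l$ is irrational, every real number is a limit of such values $\theta_i$ with $k\to+\infty$. This is (R).
\end{proof}

To obtain a discrete $c$-splitting set from Lemma~\ref{l:ridge}, we need a function $\Phi$ with infinitely many isolated global minimizers and no other critical point. In particular, there must be no saddle points between the minimizers. It is well known that this can happen for noncoercive functions. Our task is to achieve it with $\Phi$ of the prescribed form, with bounded second derivatives, and with (R). We create the minimizers one at a time, and we use the variable in $\RR^m$ to exclude all other critical points.

Let $m\geq1$, let $Z$ be the open unit ball of $\RR^m$, and fix a unit vector $e\in\RR^m$. Put $\Pi=\menge{t\in\RR^3}{t_1+t_2+t_3=0}$. Given smooth functions $u_i:\RR\to\RR$ and $v_i:\RR\to\RR^m$, define
\[
F:\Pi\times Z\to\RR,\qquad F(t,\zeta)=\sum_{i=1}^3\big(u_i(t_i)+\scal\zeta{v_i(t_i)}\big)+\tfrac12\|\zeta\|^2.
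\]
A point $(t,\zeta)\in\Pi\times Z$ is critical for $F$ if and only if
\begin{equation}\label{e:crit}
\zeta=-\sum_{i=1}^3v_i(t_i)\qquad\text{and}\qquad u_i'(t_i)+\scal\zeta{v_i'(t_i)}\ \text{ does not depend on }i.
\end{equation}

\begin{definition}[admissible system]
The system $(u_i,v_i)_{i=1}^3$ is admissible if
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{a:tail} $u_i''=10$ and $v_i=e$ outside a bounded interval;
\item\label{a:bounds} $-2\leq u_i''\leq11$ and $\|v_i\|,\|v_i'\|,\|v_i''\|\leq1$ on $\RR$;
\item\label{a:crit} $F\geq0$, $F$ has finitely many critical points, and $F$ vanishes at each of them.
\end{enumerate}
\end{definition}

For instance, $u_i(t)=1+5t^2$, $v_i\equiv e$ is an admissible system without critical points.

\begin{lemma}\label{l:step}
Let $(u_i,v_i)_{i=1}^3$ be admissible, let $(a,\zeta^0)\in\RR\times Z$, and let $r>0$. For every sufficiently large $R$ there is an admissible system which agrees with the given one on $[-r,r]$, and whose critical points are the old ones together with $((a,R,-R-a),\zeta^0)$.
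\end{lemma}

\begin{proof}
Enlarge $r$ so that \ref{a:tail} holds outside $[-r,r]$. All constants implied by $O(\cdot)$ are independent of $R$, which is taken large throughout.

\emph{Step 1: the new system.} Put $\delta=1/30$. We fix a smooth function $\kappa$ on $\RR$ such that
\[
\kappa(\tau)=5\tau^2\ \ (\tau\leq\delta),\qquad\kappa(\tau)=5(\tau-1)^2\ \ (\tau\geq1-\delta),\qquad\kappa>0\text{ on }[\delta,1-\delta],
\]
and $-1\leq\kappa''\leq10$. To construct it, choose a smooth $\kappa'':\RR\to[-1,10]$ which is symmetric about $\frac12$, equals $10$ on $\left]-\infty,\delta\right]$, is nonincreasing on $[0,\frac12]$, and has integral $0$ over $[0,\frac12]$. This is possible because $10\delta<\frac12-\delta$. Then integrate twice, with $\kappa(0)=\kappa'(0)=0$.

We also fix smooth functions $\chi,\rho:\RR\to[0,1]$. The function $\chi$ equals $0$ on $\left]-\infty,\delta\right]$ and $1$ on $\left[1-\delta,+\infty\right[$. The function $\rho$ equals $1$ near $1$ and vanishes outside $[1-\frac\delta3,1+\frac\delta3]$. Put $b_2=R$, $b_3=-R-a$ and
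\[
v^0=-\tfrac12\big(v_1(a)+\zeta^0\big),\qquad\beta=u_1'(a)+\scal{\zeta^0}{v_1'(a)},\qquad\alpha=\tfrac14\|\zeta^0\|^2-\tfrac12u_1(a).
\]
Keep $\tilde u_1=u_1$ and $\tilde v_1=v_1$. For $j=2,3$, write $\tau_j=t_j/b_j$ and define
\begin{align*}
\tilde u_j(t_j)&=b_j^2\kappa(\tau_j)+\big(1-\chi(\tau_j)\big)\big(u_j(t_j)-5t_j^2\big)+\chi(\tau_j)\big(\alpha+\beta(t_j-b_j)\big),\\
\tilde v_j(t_j)&=v_j(t_j)+\rho(\tau_j)(v^0-e).
\end{align*}
For $\tau_j\leq\delta$, and in particular on $[-r,r]$, nothing has changed. For $\tau_j\geq1-\delta$,
\begin{equation}\label{e:well}
\tilde u_j(t_j)=5(t_j-b_j)^2+\beta(t_j-b_j)+\alpha.
\end{equation}
For $\delta\leq\tau_j\leq1-\delta$, both $u_j(t_j)-5t_j^2$ and $\alpha+\beta(t_j-b_j)$ are affine, with slopes $O(1)$ and values $O(R)$. In this range, therefore,
\begin{equation}\label{e:middle}
\tilde u_j(t_j)=b_j^2\kappa(\tau_j)+O(R),\qquad\tilde u_j''(t_j)=\kappa''(\tau_j)+O(1/R).
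\end{equation}
For $\tau_j\geq\delta$, the vector $\tilde v_j(t_j)$ is a convex combination of $e$ and $v^0$, where $\|v^0\|\leq1$, and its first two derivatives are $O(1/R)$. Hence \ref{a:tail} and \ref{a:bounds} hold for the new system.

Let $\tilde F$ be the new function. To verify \ref{a:crit}, divide $\Pi$ into the regions
\[
\Omega_0=\{\tau_2\leq\delta,\ \tau_3\leq\delta\},\qquad\Omega_1=\{\tau_2\geq1-\delta,\ \tau_3\geq1-\delta\},\qquad\Omega_2=\Pi\setminus(\Omega_0\cup\Omega_1).
\]
On $\Omega_0\times Z$, which contains all the old critical points, $\tilde F$ and $F$ agree together with their derivatives.

\emph{Step 2: the region $\Omega_1$.} Let $(h,\omega)\in\Pi\times\RR^m$ be a unit vector. By \ref{a:bounds} and \eqref{e:well}, the second derivative of $\tilde F$ in this direction, at any point of $\Omega_1\times Z$, is bounded below, up to an error $O(1/R)$, by
\[
10(h_2^2+h_3^2)-3h_1^2-2|h_1|\|\omega\|+\|\omega\|^2\ \geq\ 2(h_2^2+h_3^2)+\big(|h_1|-\|\omega\|\big)^2.
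\]
Here we used $h_1^2\leq2(h_2^2+h_3^2)$. The right-hand side has a positive minimum over such unit vectors. Thus $\tilde F$ is strictly convex on the convex set $\Omega_1\times Z$. By the choice of $v^0$ and $\beta$, the point $((a,b_2,b_3),\zeta^0)$ satisfies \eqref{e:crit} for the new system. The value of $\tilde F$ there is $u_1(a)+2\alpha-\frac12\|\zeta^0\|^2=0$. Consequently $\tilde F\geq0$ on $\Omega_1\times Z$, and this set contains no other critical point.

\emph{Step 3: the region $\Omega_2$.} Let $t\in\Omega_2$. If some $\tau_j$ lies in $[\delta,1-\delta]$, then $\tilde u_j(t_j)$ is at least a fixed positive multiple of $R^2$, by \eqref{e:middle}. Otherwise one of $\tau_2,\tau_3$ is below $\delta$ and the other is above $1-\delta$. Then $|t_1|\geq R/2$, and $\tilde u_1(t_1)$ has a lower bound of the same kind. All the $\tilde u_i$ are bounded below uniformly in $R$, and $\tilde F\geq\sum_i\tilde u_i(t_i)-3$. Hence $\tilde F>0$ on $\Omega_2\times Z$.

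Finally, suppose that $(t,\zeta)\in\Omega_2\times Z$ is critical. Then $\|\sum_i\tilde v_i(t_i)\|=\|\zeta\|<1$. Since $\|\tilde v_i\|\leq1$, at least two of the three vectors $\tilde v_i(t_i)$ differ from $e$. Now $\tilde v_i(t_i)\neq e$ requires that either $|t_i|\leq r$, or $i\in\{2,3\}$ and $|\tau_i-1|\leq\delta/3$. If two coordinates were in $[-r,r]$, the third would be in $[-2r,2r]$, and $t$ would lie in $\Omega_0$. So $|\tau_j-1|\leq\delta/3$ for some $j\in\{2,3\}$. We have $u_1'(t_1)=10t_1+O(1)$ on all of $\RR$, so \eqref{e:crit} and \eqref{e:well} give $t_1=t_j-b_j+O(1)$. For the remaining index $l$,
\[
|t_l-b_l|=|(t_1-a)+(t_j-b_j)|\leq\tfrac23\delta R+O(1).
\]
Thus $|\tau_l-1|\leq\delta$ and $t\in\Omega_1$, a contradiction.
\end{proof}

\begin{theorem}[discrete maximal sets]\label{t:discrete}
Let $N\geq3$ and $\dim H\geq2$.
\begin{enumerate}
\item There is a maximally $c$-monotone set $\Gamma\subseteq H^N$ all of whose points are isolated.
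\item If $\dim H\geq3$, then $\Gamma$ can be chosen to be the $c$-splitting set generated by a $c$-conjugate tuple.
\item\label{t:sparse} If $3\leq\dim H<\infty$ and $(r_n)_{n\geq1}$ is any real sequence, one can arrange in addition that $\Gamma=\{x^1,x^2,\ldots\}$ with $\|x^n\|\geq r_n$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:lift}\ref{l:lift-i} we may assume that $N=3$, and by Remark~\ref{r:conj} we need not check $c$-conjugacy. If $\dim H=2$, combine Lemma~\ref{l:ridge} with Proposition~\ref{p:plane}.

Let $H=\RR^2\oplus\RR^m$ with $m\geq1$. Consider the quadruples $(i,j,a,\zeta^0)$ in which $i\neq j$ and $(a,\zeta^0)$ belongs to a fixed countable dense subset of $\RR\times Z$. List them in a sequence in which each occurs infinitely often. Start with the admissible system without critical points. At stage $n$, apply Lemma~\ref{l:step} to the $n$th quadruple, with $r=n$ and with the indices permuted so that the new critical point $(t^n,\zeta^n)$ satisfies
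\[
t_i^n=a,\qquad\zeta^n=\zeta^0,\qquad t_j^n=R_n\geq\max\{n,\sqrt3\,r_n\}.
\]
On each bounded interval the functions eventually stop changing. They therefore converge to smooth functions $u_i,v_i$ satisfying \ref{a:bounds}. The limit function $F$ is nonnegative, its critical points are exactly the $(t^n,\zeta^n)$, and it vanishes at each of them.

The mapping $\sigma(z)=z/\sqrt{1+\|z\|^2}$ is a diffeomorphism of $\RR^m$ onto $Z$ with bounded first and second derivatives. Define $\phi_i:L_i\to\RR$ by
\[
\phi_i(tn_i,z)=\varepsilon\Big(u_i(t)+\scal{\sigma(z)}{v_i(t)}+\tfrac16\|\sigma(z)\|^2\Big).
\]
By \ref{a:bounds}, $E_i=\nabla\phi_i$ is $\frac13$-Lipschitz if $\varepsilon>0$ is small. The diffeomorphism
\[
H\to\Pi\times Z,\qquad s=(p,z)\mapsto\big((\ell_1(s),\ell_2(s),\ell_3(s)),\sigma(z)\big)
\]
carries $\Phi$ to $\varepsilon F$. Hence $D=\{\nabla\Phi=0\}$ consists of the preimages $s^n$ of the points $(t^n,\zeta^n)$. Our list ensures (R), so Lemma~\ref{l:ridge} yields a maximally $c$-monotone $c$-splitting set $\{x^1,x^2,\ldots\}$ with $Sx^n=s^n$. Since $\sqrt3\|x^n\|\geq\|s^n\|\geq R_n$, all assertions follow in finite dimensions.

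If $H$ is infinite-dimensional, write $H=\ell^2(\Lambda;\RR^3)$ for some index set $\Lambda$. Let $\Gamma^0\subseteq(\RR^3)^3$ be the set just constructed, translated so as to contain $0$. A translation changes $c$ by a sum of affine functions of the single coordinates, so $\Gamma^0$ is still $c$-splitting. It is also maximally $c$-monotone, and \eqref{e:tight} gives
\begin{equation}\label{e:tight0}
\inf_{x\in\Gamma^0}Q_i(y-x)\leq0\qquad(y\in(\RR^3)^3,\ i\in I).
\end{equation}
Let $\Gamma$ be the set of all $x=(x^\lambda)_{\lambda\in\Lambda}\in H^3$ with $x^\lambda\in\Gamma^0$ for every $\lambda$. Since $0$ is isolated in $\Gamma^0$, each $x\in\Gamma$ has finite support. Its components thus take finitely many values, each isolated in $\Gamma^0$, and so $x$ is isolated in $\Gamma$. Normalize a splitting triple of $\Gamma^0$ by $f_i(0)=0$. Then $f_i\geq0$, and the functions $\sum_\lambda f_i(x_i^\lambda)$ split $\Gamma$.

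To prove maximality, let $y\notin\Gamma$. There are $\nu\in\Lambda$, $x^\nu\in\Gamma^0$ and $i\in I$ with $Q_i(y^\nu-x^\nu)=-3\gamma<0$. Choose a finite set $\Lambda_0\ni\nu$ with $\sum_{\lambda\notin\Lambda_0}|Q_i(y^\lambda)|<\gamma$, and put $x^\lambda=0$ outside $\Lambda_0$. By \eqref{e:tight0}, the remaining $x^\lambda\in\Gamma^0$ can be chosen so that their terms $Q_i(y^\lambda-x^\lambda)$ add up to less than $\gamma$. Then $x\in\Gamma$ and $Q_i(y-x)<0$.
\end{proof}

\begin{remark}
Assertion~\ref{t:sparse} is optimal in the sense that a maximally $c$-monotone set is unbounded, and hence always contains a sequence tending to infinity.
\end{remark}

\section{Minty's theorem via the two-marginal projections}\label{s:proj}

We now turn to a class of sets for which the converse of Fact~\ref{f:BBPW} does hold. Given $\Gamma\subseteq X$, let
\[
\widehat\Gamma=\menge{y\in X}{(y_i,y_j)\in\Gamma_{i,j}\text{ for all }i<j}
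\]
be the largest set with the same two-marginal projections. If these are monotone, then $\widehat\Gamma$ is $c$-monotone, since $Q_K(x)=\sum_{i\in K,\,j\notin K}\scal{x_i}{x_j}$ (compare \cite[Proposition~5.9]{BBPW}). The key step is to split one monotonicity inequality into two.

\begin{lemma}\label{l:split}
Suppose that all the $\Gamma_{i,j}$ are maximally monotone. Let $3\leq k\leq N$, $(y_1,y_2)\in\Gamma_{1,2}$ and $y_k\in H$, and assume that
\begin{equation}\label{e:joint}
\scal{y_1+y_2-x_1-x_2}{y_k-x_k}\geq0\qquad(x\in\Gamma).
\end{equation}
Then $(y_1,y_k)\in\Gamma_{1,k}$ and $(y_2,y_k)\in\Gamma_{2,k}$.
\end{lemma}

\begin{proof}
The operator $G_k$ with graph $\menge{(x_1+x_2,x_k)}{x\in\Gamma}$ is monotone. It has full domain, by Minty's theorem for $\Gamma_{1,2}$, and is therefore locally bounded.

Fix $x\in\Gamma$ and put $h=y_1-x_1$. For $\lambda>0$, choose $x^\lambda\in\Gamma$ with $x_1^\lambda+x_2^\lambda=y_1+y_2-\lambda h$. Monotonicity of $\Gamma_{1,2}$ gives $\|y_1-x_1^\lambda\|\leq\lambda\|h\|$, and \eqref{e:joint} gives $\scal h{y_k-x_k^\lambda}\geq0$. Hence
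\begin{align*}
\scal h{y_k-x_k}\geq\scal h{x_k^\lambda-x_k}&=\scal{x_1^\lambda-x_1}{x_k^\lambda-x_k}+\scal{y_1-x_1^\lambda}{x_k^\lambda-x_k}\\
&\geq-\lambda\|h\|\,\|x_k^\lambda-x_k\|.
\end{align*}
As $\lambda\to0^+$, the vectors $x_k^\lambda$ stay bounded, so $\scal{y_1-x_1}{y_k-x_k}\geq0$. Since $x$ was arbitrary and $\Gamma_{1,k}$ is maximal, $(y_1,y_k)\in\Gamma_{1,k}$. The other inclusion follows by symmetry.
\end{proof}

\begin{theorem}[multi-marginal Minty theorem]\label{t:proj}
Let $\Gamma\subseteq X$ and suppose that all the $\Gamma_{i,j}$ are maximally monotone. Then $S(\widehat\Gamma)=H$, and $\widehat\Gamma$ is the only maximally $c$-monotone set containing $\Gamma$. Consequently, the following assertions are equivalent:
\begin{enumerate}
\item $\Gamma$ is maximally $c$-monotone;
\item $S(\Gamma)=H$;
\item $\Gamma=\widehat\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $N=2$ this is Minty's theorem, so let $N\geq3$. We prove $S(\widehat\Gamma)=H$ by induction on $N$. Given $s\in H$, it suffices to find $p,y_3,\ldots,y_N\in H$ such that
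\begin{equation}\label{e:goal}
s=p+y_3+\cdots+y_N,\qquad\scal{p-x_1-x_2}{y_k-x_k}\geq0\quad(x\in\Gamma,\ k\geq3),
\end{equation}
and $(y_k,y_l)\in\Gamma_{k,l}$ for $3\leq k<l$. Indeed, we can then write $p=y_1+y_2$ with $(y_1,y_2)\in\Gamma_{1,2}$, and Lemma~\ref{l:split} gives $y\in\widehat\Gamma$. For $N=3$, we obtain \eqref{e:goal} by applying Minty's theorem to a maximally monotone extension of $G_3$.

Let $N\geq4$ and $M=\{3,\ldots,N\}$. For $i\in\{1,2\}$, let $\Gamma^{(i)}$ be the set of all tuples indexed by $\{i\}\cup M$ whose pairs of coordinates lie in the corresponding projections of $\Gamma$. The induction hypothesis, applied to the projection of $\Gamma$ onto these $N-1$ coordinates, shows that the sum maps $\Gamma^{(i)}$ onto $H$. Hence the operator $C_i$ defined by
\[
\gra C_i=\menge{(S_Mx,x_i)}{x\in\Gamma^{(i)}}
\]
is maximally monotone.

We claim that $\dom C_i=H$. Let $x^n\in\Gamma^{(i)}$ be such that $S_Mx^n$ converges. Monotonicity of the projections gives
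\[
\|S_{\{3,4\}}(x^n-x^{n'})\|\leq\|S_M(x^n-x^{n'})\|,
\]
so $x_3^n+x_4^n$ converges as well. The operator with graph $\menge{(x_3+x_4,x_i)}{x\in\Gamma^{(i)}}$ is monotone and has full domain, so $(x_i^n)$ is bounded by Fact~\ref{f:full}. Thus $C_i$ is locally bounded at every point of $H$. By Fact~\ref{f:classical}\ref{f:RV}, the nonempty set $\dom C_i$ has no boundary, and the claim follows.

By Fact~\ref{f:classical}\ref{f:sum}, $C_1+C_2$ is maximally monotone. We may therefore write $s=b+p_1+p_2$ with $p_i\in C_ib$. For $i=1,2$, choose a tuple in $\Gamma^{(i)}$ which yields the pair $(b,p_i)$. The differences $d_k$, $k\in M$, of the coordinates of these two tuples satisfy $0=\|\sum_kd_k\|^2\geq\sum_k\|d_k\|^2$. So the two tuples have the same coordinates $y_3,\ldots,y_N$. In particular, $(p_1,y_k)\in\Gamma_{1,k}$, $(p_2,y_k)\in\Gamma_{2,k}$ and $(y_k,y_l)\in\Gamma_{k,l}$ for distinct $k,l\in M$. Adding the monotonicity inequalities of $\Gamma_{1,k}$ and $\Gamma_{2,k}$ gives \eqref{e:goal} with $p=p_1+p_2$. This completes the induction, and $\widehat\Gamma$ is maximally $c$-monotone by Fact~\ref{f:BBPW}.

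For uniqueness, let $z$ be related to $\Gamma$. Choose $y\in\widehat\Gamma$ with $Sy=Sz$, and put $d=z-y$. For $K=\{i,j\}$, the operator $A_K$ associated with $\Gamma$ has full domain. Since $y$ and $z$ are both related to $\Gamma$, Fact~\ref{f:full} gives $Q_K(d)\geq0$. By \eqref{e:zero}, $d_i+d_j=0$. This holds for all $i\neq j$, and $N\geq3$, so $d=0$ and $z\in\widehat\Gamma$. The equivalences now follow from Fact~\ref{f:BBPW}.
\end{proof}

Question~2 thus asks whether one can remove points from $\widehat\Gamma$ without changing any projection.

\begin{corollary}[answer to Question 2]
Let $N\geq3$. The implication
\[
\text{all the }\Gamma_{i,j}\text{ are maximally monotone}\quad\Rightarrow\quad\Gamma\text{ is maximally $c$-monotone}
\]
holds for all sets $\Gamma\subseteq X$ if and only if $\dim H\leq1$. It holds for all closed sets $\Gamma\subseteq X$ if and only if $\dim H\leq2$.
\end{corollary}

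\begin{proof}
The case $H=\{0\}$ is trivial. Suppose that the projections are maximally monotone and that $\Gamma$ is not maximal, so that $S(\Gamma)\neq H$. By Theorem~\ref{t:proj} and Fact~\ref{f:BBPW}, $\widehat\Gamma=\menge{(T_1s,\ldots,T_Ns)}{s\in H}$, where the $T_i$ are resolvents of maximally monotone operators and $\sum_iT_i=\Id$. The level sets of such resolvents are convex. Let $s\notin S(\Gamma)$ and $i\neq j$. Since $(T_is,T_js)\in\Gamma_{i,j}$, there is $s'\in S(\Gamma)$ such that
\begin{equation}\label{e:segment}
T_i\text{ and }T_j\text{ are both constant on the nondegenerate segment }[s,s'].
\end{equation}

If $H=\RR$, then some $T_i$ is nonconstant on every interval $[s,s+\varepsilon]$, and some $T_j$ is nonconstant on every interval $[s-\varepsilon,s]$. A pair of indices containing $i$ and $j$ violates \eqref{e:segment}.

If $H=\RR^2$ and $\Gamma$ is closed, then $H\setminus S(\Gamma)$ is open. By Rademacher's theorem, we may choose $s$ in this set so that all the $T_i$ are differentiable at $s$. By \eqref{e:segment}, any two of the derivatives have a common nonzero kernel vector. Some derivative is nonzero, and its kernel is then a line contained in all the other kernels. This contradicts $\sum_iT_i=\Id$.

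For the counterexamples, let $e_1,\ldots,e_N$ be the standard basis of $\RR^N$, let $\mathbf1=\sum_ie_i$, and consider the polygonal lines
\[
W_{k,l}=(-e_l-\RR_+\mathbf1)\cup[-e_l,0]\cup[0,e_k]\cup(e_k+\RR_+\mathbf1)\subseteq\RR^N.
\]
Each is totally ordered, and each function $x_i+x_j$ maps it onto $\RR$. So its two-marginal projections are maximally monotone. The same is true of the diagonal $\Delta'$ of $(H')^N$, for any Hilbert space $H'$, and of products of such sets.

If $H=\RR^2\oplus H'$, remove the origin from $W_{1,2}\times W_{3,3}\times\Delta'\subseteq H^N$. For each $k\leq3$, there remains a point whose only nonzero coordinate is the $k$th. Every pair $\{i,j\}$ misses some $k\leq3$, so no projection has changed.

If $H=\RR^3\oplus H'$, remove from $W_{1,1}\times W_{2,2}\times W_{3,3}\times\Delta'$ the relatively open set $\prod_{k=1}^3\left]-e_k,e_k\right[\times\Delta'$. What remains is closed. Given a removed point and a pair $\{i,j\}$, choose $k\leq3$ outside the pair and replace the $k$th factor of the point by $e_k$. The new point has not been removed, and it has the same $i$th and $j$th coordinates. Again no projection has changed. In both cases the set obtained is not maximal.
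\end{proof}

\section{Linear examples and remarks}\label{s:ex}

The counterexamples to Question~1 given so far are nonlinear. In the plane this is unavoidable, but in $\RR^3$ it is not. We keep the vectors $n_i,w_i\in\RR^2$ of Section~\ref{s:discrete}, and for $p\in\RR^2$ we write $\alpha_i=\scal p{n_i}$ and $\beta_i=\scal p{w_i}$.

\begin{example}\label{ex:linear}
Let $N=3$ and $H=\RR^2\oplus\RR e$, where $\|e\|=1$. Let $\Gamma$ be the subspace of all points $x(p)$, $p\in\RR^2$, given by
\[
x_i(p)=3\alpha_i(n_i-e)+\beta_iw_i\qquad(i=1,2,3).
\]
Then $Sx(p)=6p$ and $Q_i(x(p))=5\beta_i^2$. Thus $\Gamma$ is $c$-monotone and $S(\Gamma)=e^\perp\neq H$.

We show that $\Gamma$ is maximal. Let $y$ be related to $\Gamma$ and put $s=Sy$. The point $x=x(n_i)$ satisfies $x_i=3(n_i-e)$ and $Sx-x_i=3(n_i+e)$. Hence, for all $\lambda\in\RR$,
\[
0\leq Q_i(y-\lambda x)=Q_i(y)-3\lambda\big(2\scal{y_i}e+\scal s{n_i}-\scal se\big).
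\]
The coefficient of $\lambda$ must vanish. Summing over $i$ gives $\scal se=0$. So $s\in S(\Gamma)$, and $y\in\Gamma$ by \eqref{e:lip}.
\end{example}

\begin{corollary}[linear subspaces]
Every maximally $c$-monotone linear subspace $\Gamma$ of $X$ satisfies $S(\Gamma)=H$ if and only if $N=2$ or $\dim H\leq2$.
\end{corollary}

\begin{proof}
If $N\geq3$ and $\dim H\geq3$, apply Lemma~\ref{l:lift} to Example~\ref{ex:linear}. By Theorem~\ref{t:main}, it remains to treat $H=\RR^2$, which we identify with $\mathbb C$. A maximally $c$-monotone subspace $\Gamma$ is not $\{0\}$. Nor is it a real line $\RR x$, because $Q_K(\lambda x)=|\lambda|^2Q_K(x)$ for $\lambda\in\mathbb C$, so that $\mathbb Cx$ would be a $c$-monotone extension. Hence $\dim\Gamma\geq2$. Since $S$ is injective on $\Gamma$, we obtain $S(\Gamma)=H$.
\end{proof}

The next example shows that in Theorem~\ref{t:proj} it is not enough for the projections to be monotone.

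\begin{example}
Let $N=3$ and $H=\RR^2\oplus\RR e\oplus\RR e'$, with unit vectors $e,e'$. Let $\Gamma$ be the subspace of all points
\[
x_i=3\alpha_i(n_i-e)+\beta_i(w_i-\sqrt5\,e')+r(\sqrt5\,w_i+4e')\qquad(p\in\RR^2,\ r\in\RR).
\]
Then $Sx=6p+12re'$, so $S(\Gamma)=e^\perp\neq H$. Using
\[
\alpha_1\alpha_2+\beta_1\beta_2=-\tfrac12\|p\|^2,\qquad\beta_1\alpha_2-\alpha_1\beta_2=\tfrac{\sqrt3}2\|p\|^2,\qquad\alpha_2-\alpha_1=\sqrt3(\beta_1+\beta_2),
\]
we find $\scal{x_1}{x_2}=\frac{27}2r^2$. By rotational symmetry, the same holds for the other two pairs. Thus all the $\Gamma_{i,j}$ are monotone. The point with $(p,r)=(n_i,0)$ again satisfies $x_i=3(n_i-e)$ and $Sx=6n_i$. The argument of Example~\ref{ex:linear} therefore applies without change, and $\Gamma$ is maximally $c$-monotone.
\end{example}

\begin{remark}
For $H=\RR^2$ and $N\geq3$, we have given a disconnected maximal set which is $c$-splitting, and another maximal set which is discrete. We do not know whether a maximally $c$-monotone set in $(\RR^2)^N$ can be both discrete and $c$-splitting. The construction in Lemma~\ref{l:step} needs a third dimension.
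\end{remark}

\end{document}
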